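\documentclass[12pt,tightenlines,eqsecnum,aps,amsmath,amssymb,nofootinbib,prd]{revtex4}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\newtheorem{result}{Result}
\newcommand{\V}{\mathcal V}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Primordial power spectra and the limits of the emergent phase in quantum reduced loop gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve analytically, at large volume, the background and perturbation dynamics of the statistically regularized cosmology of Quantum Reduced Loop Gravity. Simulations of Planck-sized universes indicated that a scalar field with a quadratic potential always gives an emergent past. We prove that there is instead a sharp threshold, $\gamma\lambda m\,\sigma_B\ln\sigma_B=\pi^2/12$, where $m$ is the mass, $\gamma$ the Immirzi parameter, $\lambda^2$ the area gap and $\lambda^3\sigma_B$ the volume at the last bounce. Above it, the universe bounces only once. Below it, the universe emerges from a static phase at half the critical density, and we obtain the limiting profile of its oscillations. These multiply the scalar and tensor power spectra by $\exp\{6\cdot2^{1/4}\sqrt{\sigma_B}\,[\Lambda+o(1)]\}$, outside a set of wavenumbers whose measure tends to zero. The function $\Lambda$ of the wavenumber has no free parameters, is positive almost everywhere and obeys an exact sum rule. The amplification cancels in the tensor-to-scalar ratio. It also implies that the test field approximation fails for large emergent universes.
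\end{abstract}
\maketitle

\section{Introduction}

Inflation accounts for the observed spectrum of primordial fluctuations, but it leaves open what preceded it and how the initial quantum state was set. In Loop Quantum Cosmology (LQC) the earlier epoch is a contraction followed by a bounce \cite{lqc}. Quantum Reduced Loop Gravity (QRLG) retains the graphs of the full theory, and its statistical regularization averages the Hamiltonian over graphs with different numbers of nodes \cite{abcl,abs}. The average generates a negative effective energy density \cite{abcl}. In the solutions computed so far, this replaces the contraction by a static phase followed by oscillations of growing amplitude.

The phenomenology of this emergent universe has been explored numerically. The duration of inflation and the tensor spectrum were studied in Ref.~\cite{barrau}. Olmedo and Alesci \cite{oa} integrated the averaged Hamiltonian without a saddle-point approximation in the quantum region, and concluded that a quadratic potential always leads to emergence. They computed scalar and tensor spectra for two Planckian initial volumes. They found a resonant enhancement, stronger for the larger volume, and a tensor-to-scalar ratio that is constant on average. Trajectories reaching very large volumes in the quantum region were beyond their numerical methods. Later work treated tensor modes on toy scale factors \cite{mb} and proved bounds on the density, expansion and shear \cite{abls}. To our knowledge, there is no proof of emergence for this Hamiltonian, and no formula for the dependence of the spectra on the volume.

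Resonant graviton production is known to constrain other oscillating universes \cite{mv,bsst}. In particular, Ref.~\cite{mv} applies Floquet theory to a periodic solution of LQC. The present background is not periodic, and a mode crosses more and more instability bands as the volume increases. For Schr\"odinger operators with slowly oscillating potentials, Simon and Zhu \cite{sz} obtained growth exponents as averages of local ones, by means of the Thouless formula. We adapt that potential-theoretic idea. The description of primordial spectra by Jost functions is also known \cite{bvs}.

In this work we determine both the background and the spectra when the volume at the last bounce is large. We use the same Hamiltonian and mode equations as Ref.~\cite{oa}. We prove emergence below a sharp threshold and disprove it above, so that the conclusion of Ref.~\cite{oa} fails at large volume for every nonzero mass. Below the threshold we derive the leading behavior of both spectra and of their ratio.

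The paper is organized as follows. Sec.~\ref{sec:prelim} introduces the model. The background is solved in Sec.~\ref{sec:back} and the perturbations in Sec.~\ref{sec:pert}. We discuss the results in Sec.~\ref{sec:disc}. Two appendixes contain the estimates of the Hamiltonian and the properties of the growth exponent.

\section{Preliminaries}\label{sec:prelim}

Consider a flat, homogeneous and isotropic three-torus of volume $v$, with $\{b,v\}=4\pi G\gamma$, and a scalar field with potential $m^2\phi^2/2$. Let $\sigma=v/\lambda^3$, $\theta=\lambda b$ and $\rho_c=3/(8\pi G\gamma^2\lambda^2)$. The gravitational Hamiltonian of Ref.~\cite{oa} is $-\rho_cvF$, where
\begin{equation}\label{F}
F(\sigma,\theta)=\sqrt{\frac\sigma\pi}\int_{1/\sigma}^2d\nu\,e^{-\sigma(\nu-1)^2}\nu^{2/3}\sin^2(\theta\nu^{-1/3}).
\end{equation}
We follow the solutions to the past of a time $t_B$. Dots denote derivatives with respect to the \emph{backward} time $\tau=3(t_B-t)/(2\gamma\lambda)$. We also define
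\[
\chi=\sqrt{3\pi G}\,\phi,\qquad M=\tfrac23\gamma\lambda m,\qquad K=\dot\chi^2,\qquad \V=M^2\chi^2 .
\]
The constraint and Hamilton's equations are
\begin{equation}\label{eom}
F=K+\V=\frac{\rho}{\rho_c},\qquad h\equiv\frac{\dot\sigma}{\sigma}=-F_\theta,\qquad
\dot\theta=2K+\sigma F_\sigma,\qquad \ddot\chi+h\dot\chi+M^2\chi=0 .
\end{equation}
They imply $\dot F=-2hK$.

Throughout, $c$ and $C$ are positive constants independent of the volume, and $f\asymp g$ means $cg\le f\le Cg$. Set $s=\theta^2/(9\sigma)$ and
\begin{equation}\label{Fbar}
\bar F=\tfrac12(1-e^{-s}\cos2\theta)=e^{-s}\sin^2\theta+\tfrac12(1-e^{-s})\asymp\sin^2\theta+\min(s,1).
\end{equation}
We show in App.~\ref{app:F} that, as $\sigma\to\infty$ and uniformly in $\theta>0$,
\begin{equation}\label{est}
F=\bar F\,[1+o(1)],\qquad
\sigma F_\sigma=-\tfrac s2e^{-s}\cos2\theta+o(F),\qquad
F_\theta=e^{-s}\sin2\theta+o(\sqrt F),
\end{equation}
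together with $F_{\theta\theta}=O(1)$ and $\sigma F_{\theta\sigma}=O(\sqrt F)$. Since $se^{-s}\le1-e^{-s}$, it follows that
\begin{equation}\label{basic}
|\sigma F_\sigma|\le[1+o(1)]F,\qquad |h|\le C\sqrt F,\qquad |\dot h|\le CF .
\end{equation}
For $s\ge1$ we also prove
\begin{equation}\label{far}
|F-F_\infty(\sigma)|+|F_\theta|\le C\Big(s^{-3}+\frac{e^{-c\sigma}}{\theta}\Big),\qquad
\sigma F_\sigma=\frac1{36\sigma}+O(\sigma^{-2}+s^{-3}),
\end{equation}
where $F_\infty=\frac12-\frac1{36\sigma}+O(\sigma^{-2})$ is increasing at large $\sigma$.

As in LQC, we give data at the bounce that precedes the expanding branch $\theta\to0$. Thus, at $t_B$ we take $F_\theta=0$ and $\theta\in[\pi/4,3\pi/4]$, so that $\theta_B=\pi/2+o(1)$ and $F_B=1+o(1)$. All limits refer to arbitrary sequences of solutions with
\begin{equation}\label{data}
\sigma_B\to\infty,\qquad M\ge0\ \text{ and }\ \chi_B\ \text{ bounded},\qquad K_B\ge\tfrac12 .
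\end{equation}
By Eq.~\eqref{est}, these solutions approach those of LQC on bounded time intervals. They expand forever to the future of $t_B$. Finally, we introduce
\begin{equation}
L=\ln\sigma_B,\quad \sigma_0=\sqrt2\,\sigma_B,\quad \epsilon=\frac1{3\sqrt{\sigma_0}},\quad
y=\frac\sigma{\sigma_0},\quad u=\epsilon\theta,\quad p=\sqrt2\,y\dot\chi,\quad w=\frac{\V}{K}.
\end{equation}
In these variables,
\begin{equation}\label{pw}
s=\frac{u^2}y,\qquad F=\frac{(1+w)p^2}{2y^2},\qquad w=\frac{2M^2y^2\chi^2}{p^2},\qquad \dot p=-\sqrt2M^2y\chi .
\end{equation}
If $M\to0$, then $w=o(1)$ and $p^2=1+o(1)$ at the bounce.

\section{Effective trajectories and the threshold for emergence}\label{sec:back}

For $u>0$, let $Y(\theta,u)$ be the positive solution of
\begin{equation}\label{Y}
Y^2\big(1-e^{-u^2/Y}\cos2\theta\big)=1 .
\end{equation}
The left-hand side ranges from $0$ to $\infty$, and its $Y$ derivative is $2YD$, where
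\begin{equation}\label{D}
D=1-\Big(1+\frac{u^2}{2Y}\Big)e^{-u^2/Y}\cos2\theta>0 .
\end{equation}
Hence $Y$ is unique and analytic. It is even and $\pi$-periodic in $\theta$, and $Y\to1$ as $u\to\infty$. The past of a solution is decided by the number
\begin{equation}
\zeta=\frac{18}{\pi^2}M\sigma_BL=\frac{12}{\pi^2}\gamma\lambda m\,\sigma_B\ln\sigma_B .
\end{equation}

\begin{result}\label{r1}
Assume \eqref{data}, and let $\zeta_*$ be a constant. For large $\sigma_B$ the following holds.

i) If $\zeta\le\zeta_*<1$, then $\theta$ grows monotonically to the past, at a bounded rate, at least up to $\theta_{\max}=\exp(e^{c\sigma_B})$. For each $u_1>0$, uniformly for $u_1/\epsilon\le\theta\le\theta_{\max}$,
\begin{equation}\label{profile}
\sigma/\sigma_0=Y(\theta,\epsilon\theta)+o(1).
\end{equation}
In particular, $\sigma/\sigma_B\to\sqrt2$ and $\rho\to\rho_c/2$ in the static phase $\epsilon\theta\to\infty$. If $m=0$, this phase is eternal and $\sigma$ has a limit as $t\to-\infty$.

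ii) If $\zeta\ge\zeta_*>1$, the universe contracts for all $t<t_B$. As $t\to-\infty$, $v\to\infty$ and $\rho v$ tends to a positive constant.
\end{result}

\subsection{Below the threshold}

Here $M\le C\epsilon^2/L$. Choose $w_*<1$ with $2\sqrt{w_*}/(1+w_*)>\zeta_*$. Consider the maximal interval, starting at the bounce, on which
\[
\theta\le\sigma_0,\qquad w\le w_*,\qquad \tfrac12\le p^2\le2 .
\]
We will show that only the first bound can be saturated.

On this interval $F\asymp K\asymp y^{-2}$. Since $F\le2^{2/3}$, we have $y\ge c$, and the estimates of Sec.~\ref{sec:prelim} apply. Equation \eqref{basic} gives $\dot\theta\ge[1-w_*-o(1)]K$. Hence $\dot\theta\asymp y^{-2}$, and we can use $\theta$ as a clock. With $\bar u=\min(u,1)$, Eq.~\eqref{Fbar} gives first $y\le C\bar u^{-2}$ and then
\begin{equation}\label{ybound}
y\le C(\sin^2\theta+\bar u^4)^{-1/2}.
\end{equation}
Therefore, over each cycle $|\theta-n\pi|\le\pi/2$ with $n\ge1$,
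\begin{equation}\label{cycle}
\int y\,d\theta\le C\ln(2/\bar u),\qquad \int y^j\,d\theta\le C_j\,\bar u^{\,2-2j}\quad(j>1).
\end{equation}
Both $|d\chi/d\theta|$ and $|d\ln y/d\theta|$ are at most $Cy$. Summing over cycles,
\begin{equation}\label{var}
|\chi(\theta)|+\int_{\theta_B}^\theta|d\ln y|\le C\theta\ln(2/\bar u)\le C\theta L .
\end{equation}
Next, $|dp/d\theta|\le CM^2|\chi|y^3$. The total change of $p$ is then at most
\[
CM^2\Big(\sum_{n\ge1}nL(\epsilon n)^{-4}+\sigma_0^2\Big)=O(1/L).
\]
So $p^2=1+o(1)$. Moreover, Eqs.~\eqref{pw}, \eqref{ybound} and \eqref{var} give
\begin{equation}\label{wsmall}
w\le C\theta^{-2}\quad(u\le1),\qquad w\le CL^{-2}\quad(u\ge1).
\end{equation}
It remains to exclude $w=w_*$ on a fixed bounded range of $\theta$.

On that range, $w\le C\epsilon^4y^2$ and $s/F\le C\epsilon^2y$. Both are $o(1)$ outside the windows $|\theta-n\pi|\le\epsilon^2L$, by Eq.~\eqref{ybound}. Outside the windows we thus have $K=[1+o(1)]\sin^2\theta$ and $\dot\theta=[2+o(1)]K$, so that
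\[
\Big|\frac{d\chi}{d\theta}\Big|=\frac{1+o(1)}{2|\sin\theta|}.
\]
Each half cycle changes $\chi$ by $[1+o(1)]L/2$, always in the same direction. Each window contributes only $O(\ln L)$, by Eq.~\eqref{ybound}. In the $n$th window, therefore, $|\chi|=[n-\frac12+o(1)]L$. There we also have $F\ge[1-o(1)]s/2$, that is, $y\le[1+o(1)](1+w)/(n\pi\epsilon)^2$. Inserting both relations in Eq.~\eqref{pw}, with $\epsilon^{-2}=9\sqrt2\,\sigma_B$, we get
\begin{equation}
\frac{2\sqrt w}{1+w}\le\zeta\,\frac{2n-1}{n^2}+o(1)\le\zeta_*+o(1).
\end{equation}
Thus $w<w_*$, and the solution reaches $\theta=\sigma_0$. For $u\ge u_1$ we have $w=o(1)$ and $y\asymp1$. The constraint then reads $y^2(1-e^{-u^2/y}\cos2\theta)=1+o(1)$, which proves Eq.~\eqref{profile} up to $\theta=\sigma_0$.

Beyond this point the kinetic energy may vanish. However, as long as $\frac12\le y\le2$, we have $s\ge c\sigma_0$, and Eq.~\eqref{far} gives $\dot\theta\ge\sigma F_\sigma\ge c/\sigma_0$. Hence
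\[
\int_{\sigma_0}^\theta|d\ln y|\le C\sigma_0\int_{\sigma_0}^\theta\Big(\frac{\sigma_0^3}{x^6}+\frac{e^{-c\sigma_0}}x\Big)dx
\le\frac C{\sigma_0}+C\sigma_0e^{-c\sigma_0}\ln\theta .
\]
This is $o(1)$ up to $\theta_{\max}$, if the constant in $\theta_{\max}$ is small enough. For $m=0$, the quantity $\sigma^2F$ is exactly conserved. Then Eq.~\eqref{far} keeps $y=1+o(1)$ forever, $\theta\to\infty$, and $\sigma^2F_\infty(\sigma)$ converges. As this function is strictly increasing, $\sigma$ converges. This proves i).

\subsection{Above the threshold}

Let $E=\sigma F$ be the matter energy in units of $\rho_c\lambda^3$, and let $E_*=\pi^2/18$. For $\pi/2\le\theta\le5\pi/4$, Eq.~\eqref{est} gives $F=\sin^2\theta+E_*/\sigma+o(F)$ and $h^2=\sin^22\theta+o(F)$. Thus
\begin{equation}\label{fried}
h^2=4F(1-F)(1-E_*/E)+o(F).
\end{equation}
Near the bounce, $F_{\theta\theta}=2\cos2\theta+o(1)<0$ and $\dot\theta\ge c$. So there is a fixed $\tau_1>0$ such that $h>0$ on $(0,\tau_1]$, with $F\le1-c$ and $E\asymp\sigma_B$ at $\tau_1$. Fix $0<\delta<\zeta_*-1$. After $\tau_1$, and for as long as
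\begin{equation}\label{Econd}
E\ge(1+\delta)E_* ,
\end{equation}
Eq.~\eqref{fried} gives $h\asymp\sqrt F$, and $F$ is nonincreasing. The angle cannot leave $(\pi/2,5\pi/4)$, because $F=1+o(1)$ at one end and $h<0$ at the other. We must show that \eqref{Econd} is never saturated.

Write $\dot\chi=\sqrt F\cos\varphi$ and $M\chi=\sqrt F\sin\varphi$. Then
\begin{equation}\label{phase}
\dot\varphi=M+\tfrac h2\sin2\varphi,\qquad \dot F/F=-2h\cos^2\varphi,\qquad \dot E/E=-h\cos2\varphi .
\end{equation}

\emph{Oscillating field.} Suppose that $\sqrt F\le AM$ at some time, with $A$ fixed. From then on $|\dot\varphi|\le CM$, and $\dot\varphi\ge M/2$ when $|\cos\varphi|$ is small. So $\cos^2\varphi\ge c$ on a fixed fraction of any interval of length $1/M$. On such an interval $F$ varies by a bounded factor. Since $d\sqrt F/d\tau\le-cF\cos^2\varphi$, summing over these intervals yields $\int F\,d\tau\le CM$. By Eqs.~\eqref{basic} and \eqref{phase},
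\begin{equation}\label{adiab}
\frac d{d\tau}\Big(\ln E+\frac h{2M}\sin2\varphi\Big)=O(F/M).
\end{equation}
Hence $\ln E$ changes by at most a constant, which depends on $A$. It is therefore enough to reach $\sqrt F\le AM$ with an energy that diverges as $\sigma_B\to\infty$. If $M\ge c$, this already happens at $\tau_1$. Passing to subsequences, we may now assume $M\to0$.

\emph{Kinetic stage.} Follow the solution while $w\le3$, $\frac12\le p^2\le2$ and \eqref{Econd} hold. Then $\chi$ is monotonic and $|d\chi/d\ln y|=\sqrt K/h\asymp1$. In particular, $|\chi|\asymp\ln y$ at large $y$, and $w\le3$ implies $My\ln(2y)\le C$. From $d(p^2)=-4M^2y^2\chi\,d\chi$ and Eq.~\eqref{pw},
\[
|p^2-1|\le o(1)+CM^2y^2\ln(2y)=o(1),\qquad \int w\,d\ln y\le CM^2y^2\ln^2(2y)\le C .
\]
(For the first estimate, treat $y\le M^{-1/2}$ and $y\ge M^{-1/2}$ separately.) Since $h\le[2+o(1)]\sqrt F$, we have $|d\chi/d\ln y|\ge\frac12-o(1)-\frac w4$. Thus $|\chi|\ge[\frac12-o(1)]\ln y-C$.

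Now suppose $E\le\zeta_*E_*$ at some time in this stage. As $E\ge\sigma_0p^2/(2y)$, this requires $y\ge c\sigma_B$. But then
\begin{equation}
E\ge2\sigma\sqrt{K\V}=2M\sigma_B|p\chi|\ge[1-o(1)]M\sigma_BL=[1-o(1)]\,\zeta E_* .
\end{equation}
So \eqref{Econd} is not saturated. Since $\dot y\ge c$, the stage ends at a finite time, with $w=3$. At that time $My|\chi|\asymp1$, and therefore $\sqrt F/M\ge|\chi|\to\infty$.

\emph{Potential stage.} Choose $A$ so that $\sqrt F\ge AM$ implies $h>4M/\sqrt3$. By Eq.~\eqref{phase}, the region $\pi/3\le\varphi\le2\pi/3$ (mod $\pi$), which is $w\ge3$, is invariant until $\sqrt F=AM$. In this region both $E$ and $EF$ are nondecreasing. The value $\sqrt F=AM$ is reached, because the argument for the oscillating field, applied at fixed $\sigma_B$ with $1/M$ in place of $A$, shows that $F$ is integrable. During this stage $F$ falls by a divergent factor, so $E$ grows by a divergent factor, as required.

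We conclude that \eqref{Econd} holds forever. Then $h>0$, $F\to0$, and $E$ converges by Eq.~\eqref{adiab}. Hence $\sigma=E/F\to\infty$. This proves ii).

\section{Cosmological perturbations}\label{sec:pert}

\subsection{Field equations and initial state}

From now on $\zeta\le\zeta_*<1$. Let $a=y^{1/3}$ be the scale factor, $k$ the comoving wavenumber and $\kappa=2\gamma\lambda k/3$. We treat $\kappa$ as a continuous variable. Primes denote derivatives with respect to the forward conformal time, $d\eta=-d\tau/a$, and we write $q=a'/a$. The tensor ($j=t$) and scalar ($j=s$) equations of Ref.~\cite{oa} become
\begin{equation}\label{modes}
\mu''+\Big(\kappa^2-\frac{a''}a+U_j\Big)\mu=0,\qquad U_t=0,\qquad
U_s=a^2M^2\Big(1+\frac{8\chi^2\dot\chi^2+4h\chi\dot\chi}F\Big).
\end{equation}
As in that work, we impose Minkowski data, $\mu=(2\kappa)^{-1/2}$ and $\mu'=-i\kappa\mu$, at a time $\eta_0$ in the static phase. We allow any $\theta_0=\theta(\eta_0)$ with
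\begin{equation}\label{init}
\epsilon\theta_0\to\infty,\qquad \theta_0\le\sigma_B,\qquad M^2\theta_0^3\to0 .
\end{equation}
The choice $\theta_0=\sigma_B^{2/3}$ always qualifies.

By Eq.~\eqref{basic}, $q^2+|a''/a|\le Ca^2F$ and $|U_s|\le Ca^2M^2(1+\chi^2)$. All three functions are therefore uniformly bounded between $\eta_0$ and the bounce time $\eta_B$. Furthermore, $q_0\equiv q(\eta_0)\to0$ by Eq.~\eqref{far}. Since $a^2|d\eta/d\theta|\asymp y^{7/3}$, Eqs.~\eqref{cycle} and \eqref{var} give
\begin{equation}\label{Usmall}
\int_{\eta_0}^{\eta_B}|U_s|\,d\eta\le CM^2\Big(\sum_{n\le1/\epsilon}n^2L^2(\epsilon n)^{-8/3}+\theta_0^3\Big)\le C(\epsilon+M^2\theta_0^3)\to0 .
\end{equation}

Let $P_j$ be the power spectra at any time $t_f>t_B$, for instance the end of inflation. This time may depend on $\sigma_B$. Let $P_j^{(0)}$ be the spectra on the same background when the Minkowski data are imposed at the last bounce instead. The ratio $P_j/P_j^{(0)}$ equals the ratio of the two values of $|\mu(\eta_f)|^2$, and it isolates the effect of the emergent past. We write $r=P_t/P_s$ and $r^{(0)}=P_t^{(0)}/P_s^{(0)}$.

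\subsection{Primordial power spectra}

For fixed $u$, Eqs.~\eqref{Y} and \eqref{D} define a periodic geometry, with $a=Y^{1/3}$ and $d\eta=-d\theta/(aD)$. We call it the frozen geometry. Its tensor amplitudes $\Psi=\mu/a$ obey the Hill equation
\begin{equation}\label{hill}
D\,\partial_\theta\big(YD\,\partial_\theta\Psi\big)+\kappa^2Y^{1/3}\Psi=0 .
\end{equation}
For real $\kappa$, let $\ell(\kappa,u)\ge0$ be the logarithm of the spectral radius of its transfer matrix over one period $\pi$. Define
\begin{equation}\label{Lambda}
\Lambda(\kappa)=\frac1\pi\int_0^\infty\ell(\kappa,u)\,du .
\end{equation}
This function contains no parameters. Below, convergence in measure on an interval $I$ means that, for every $\delta>0$, the set of $\kappa\in I$ where the error exceeds $\delta$ has a length tending to zero.

\begin{result}\label{r2}
Assume \eqref{data}, \eqref{init} and $\zeta\le\zeta_*<1$. Let $I\subset(0,\infty)$ be any compact interval.

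i) For scalar and tensor modes, and for any choice of $t_f$,
\begin{equation}\label{law}
\frac1{6\sqrt{\sigma_0}}\ln\frac{P_j(\kappa)}{P_j^{(0)}(\kappa)}\longrightarrow\Lambda(\kappa)\qquad\text{in measure on }I .
\end{equation}

ii) We have $\ln(r/r^{(0)})=X_1+X_2$, where $X_1\to0$ in measure and $\int_IX_2^2\,d\kappa$ stays bounded. If $t_f-t_B\to\infty$, then also $\int_IX_2\,d\kappa\to0$.

iii) The function $\Lambda$ is bounded and continuous. It is strictly positive for all $\kappa>0$, with at most countably many exceptions. With $(x)_n=\Gamma(x+n)/\Gamma(x)$,
\begin{equation}\label{sum}
\int_0^\infty\Lambda\,d\kappa=\frac{\pi^{3/2}}{144\sqrt2}\sum_{n=0}^\infty\frac{(17/12)_{2n}}{4^n\,n!\,(n+1)!\,\sqrt{n+1}} .
\end{equation}
\end{result}

Part iii) is proved in App.~\ref{app:L}. The difficulty in part i) is that the growth gained in one instability band can be undone in another. We control this interference by using complex wavenumbers.

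\emph{Step 1: growth up to the last bounce.} The tensor equation is equivalent to
\begin{equation}\label{dirac}
\psi_+'=q\psi_-,\qquad \psi_-'=2i\kappa\psi_-+q\psi_+,\qquad
\psi_\pm=\tfrac12e^{i\kappa(\eta-\eta_0)}\Big[\mu\pm\frac i\kappa(\mu'-q\mu)\Big].
\end{equation}
Take $(\psi_+,\psi_-)=(1,0)$ at $\eta_0$, and set $\alpha(\kappa)=\psi_+(\eta_B)$. For $\im\kappa\ge0$, the norm of any forward transfer matrix of \eqref{dirac} is at most $\exp\int|q|d\eta$. Besides, $(|\psi_+|^2-|\psi_-|^2)'=4\,\im\kappa\,|\psi_-|^2\ge0$. Therefore
\[
0\le\ln|\alpha|\le\int_{\eta_0}^{\eta_B}|q|\,d\eta .
\]
So $\ln|\alpha|$ is bounded and harmonic in the upper half-plane, and it equals the Poisson integral of its boundary values.

Extend $\ell$ to $\im\kappa\ge0$ as the logarithm of the spectral radius of the one-period matrix $\mathcal M(\kappa,u)$ of \eqref{dirac} on the frozen geometry. The same two bounds give $0\le\ell\le B(u)\equiv\oint|q|d\eta$. With $T(u)$ the conformal period, $\det\mathcal M=e^{2i\kappa T}$. For $\im\kappa>0$ the two eigenvalues thus have different moduli, and $\ell$ is harmonic. By Eq.~\eqref{Y}, $B$ is $O(\ln(1/u))$ at small $u$ and $O(e^{-cu^2})$ at large $u$. Consequently $\Lambda$ is bounded and continuous, and it too is a Poisson integral. With $d\omega(x)=dx/[\pi(1+x^2)]$,
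\begin{equation}\label{poisson}
\Lambda(i)-\epsilon\ln|\alpha(i)|=\int_{\mathbb R}\big(\Lambda-\epsilon\ln|\alpha|\big)\,d\omega(\kappa).
\end{equation}

We now compare the true and frozen geometries. For small $u_1$ and large $u_2$, Eqs.~\eqref{var} and \eqref{far} give
\begin{equation}\label{tails}
\epsilon\int_{u\notin[u_1,u_2]}|q|\,d\eta\le Cu_1\ln(2/u_1)+Cu_2^{-5}+o(1).
\end{equation}
They also show that $\epsilon\ln|\alpha|$ is uniformly bounded. On $[u_1,u_2]$, Eqs.~\eqref{est}, \eqref{profile} and \eqref{wsmall} give $\dot\theta=D+o(1)$ and $h=D\,\partial_\theta\ln Y+o(1)$. With $\theta$ as time, the coefficients of \eqref{dirac} therefore differ from the frozen ones by a uniform $o(1)$.

For real $\kappa$, divide $[u_1,u_2]$ into blocks of $J$ periods. At fixed $J$, the matrix of each block is $\mathcal M(\kappa,u)^J+o(1)$. Multiplying norms, this range contributes to $\epsilon\ln|\alpha|$ at most $(\pi J)^{-1}\int_{u_1}^{u_2}\ln\|\mathcal M^J\|\,du+o(1)$. We let $J\to\infty$, using the spectral radius formula and dominated convergence, and then use Eq.~\eqref{tails}. The outcome is
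\begin{equation}\label{upper}
\limsup\,\epsilon\ln|\alpha(\kappa)|\le\Lambda(\kappa)\qquad(\kappa\in\mathbb R).
\end{equation}

For $\kappa=ix$ with $x>0$, write $\psi_-/\psi_+=\tanh\xi$. Then
\begin{equation}\label{ric}
\xi'=-x\sinh2\xi+q,\qquad (\ln\psi_+)'=q\tanh\xi .
\end{equation}
Here $|\xi|\le\sup|q|/(2x)$, and any two solutions approach each other at least as fast as $e^{-2x\eta}$. Each frozen geometry thus has a unique periodic solution $\xi_u$. It is attracting and continuous in $u$, and $\ell(ix,u)=\oint q\tanh\xi_u\,d\eta$. Along the true geometry, each period contracts $|\xi-\xi_u|$ by a fixed factor and adds an error $o(1)$. Hence $\xi-\xi_u\to0$ on $(u_1,u_2]$. Together with Eq.~\eqref{tails}, this gives $\epsilon\ln\alpha(i)\to\Lambda(i)$.

The integral in Eq.~\eqref{poisson} therefore tends to zero. By Eq.~\eqref{upper} and dominated convergence, so does the integral of the negative part of its integrand. It follows that
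\begin{equation}\label{L1}
\int_{\mathbb R}\big|\,\epsilon\ln|\alpha|-\Lambda\,\big|\,d\omega\to0 .
\end{equation}

\emph{Step 2: the scalar potential and the initial data.} Let $z=\kappa^2$, with $\kappa$ in the first quadrant. A Herglotz function $g(z)$ is an analytic map of the upper half-plane into itself. We need two classical facts about its boundary values \cite{duren}:
\begin{equation}\label{herg}
\int|g|^{1/2}d\omega(z)\le\sqrt2\,|g(i)|^{1/2},\qquad
\int\ln^2\Big|\frac g{g(i)}\Big|\,d\omega(z)\le\frac{\pi^2}4 .
\end{equation}
The first follows from $\mathrm{Re}\,(g/i)^{1/2}\ge|g/2|^{1/2}$ and Fatou's lemma. The second holds because $\ln|g|$ is conjugate to $\arg g\in(0,\pi)$, which also makes $\ln|g|$ the Poisson integral of its boundary values.

For $0\le\beta\le1$, let $\mu_\beta$ solve \eqref{modes} with $U_j$ replaced by $\beta U_j$ before the bounce, and with $\mu_\beta=1$, $\mu_\beta'=-i\kappa+(1-\beta)q_0$ at $\eta_0$. Up to normalization, $\mu_1$ is the physical mode. Before the bounce, $\mu_0$ is the solution of Step 1. Let $f$ solve the same equation as $\mu_\beta$, with $f=0$ and $f'=1$ at $\eta_f$. Put $g_-=-\mu_\beta'/\mu_\beta$ and $g_+=f'/f$. The Wronskian is constant, so at any $\eta<\eta_f$,
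\begin{equation}\label{wr}
\mu_\beta(\eta_f)=\mu_\beta f\,(g_-+g_+).
\end{equation}
The identities
\begin{equation}\label{flux}
(|\mu_\beta|^2\,\im g_-)'=\im z\,|\mu_\beta|^2,\qquad (|f|^2\,\im g_+)'=-\im z\,|f|^2
\end{equation}
show that $g_\pm$ are Herglotz functions. Integrate the first one over the unit interval preceding $\eta$, or from $\eta_0$ if $\eta<\eta_0+1$, using $\im g_-(\eta_0)=\mathrm{Re}\,\kappa$. Since the coefficients of the equation are bounded, we obtain, at fixed $z$,
\begin{equation}\label{compact}
\im g_-\ge c\,(1+|g_-|^2)\qquad(\eta_0\le\eta\le\eta_B).
\end{equation}
That is, $g_-$ stays in a fixed compact subset of the upper half-plane.

Let $\mathcal G=-1/(g_-+g_+)$. This is a Herglotz function, and it is bounded by $1/c$ at $z=i$. Variation of constants and Eq.~\eqref{wr} give
\[
\partial_\beta\ln\mu_\beta(\eta_f)=-q_0\,\mathcal G(\eta_0)-\int_{\eta_0}^{\eta_B}U_j\,\mathcal G\,d\eta .
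\]
We integrate over $\beta$ and split $q_0$ and $U_j$ into positive and negative parts. Then $\ln[\mu_1(\eta_f)/\mu_0(\eta_f)]$ is the difference of two functions, each Herglotz or zero. Both tend to zero at $z=i$, by Eq.~\eqref{Usmall}. The first inequality in \eqref{herg} yields
\begin{equation}\label{same}
\mu_1(\eta_f)/\mu_0(\eta_f)\to1\qquad\text{in measure on }I .
\end{equation}

\emph{Step 3: evolution after the bounce.} Evaluate $g_\pm$ at $\eta_B$, for $\beta=0$. Since $q(\eta_B)=0$, Eq.~\eqref{dirac} gives $e^{i\kappa(\eta_B-\eta_0)}\mu_0(\eta_B)=2i\kappa\alpha/(i\kappa+g_-)$. For the reference mode, Eq.~\eqref{wr} holds with $\mu=1$ and $g_-=i\kappa$. Thus, for real $\kappa$, we have the exact factorization
\begin{equation}\label{factor}
\frac{P_j}{P_j^{(0)}}=|\alpha|^2\,|Q_j|^2\,\Big|\frac{\mu_1(\eta_f)}{\mu_0(\eta_f)}\Big|^2,\qquad
Q_j=\frac{2i\kappa\,(g_-+g_+)}{(i\kappa+g_-)(i\kappa+g_+)} .
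\end{equation}
Here $\alpha$ and $g_-$ are the same for scalars and tensors. The four factors of $Q_j$ are Herglotz functions of $z$. By Eq.~\eqref{compact}, $|Q_j|\asymp1$ at $z=i$, whatever $g_+$ may be. The second inequality in \eqref{herg} then bounds $\ln|Q_j|$ in $L^2(d\omega)$, independently of $\sigma_B$ and $t_f$. As $2/\epsilon=6\sqrt{\sigma_0}$, Eqs.~\eqref{L1}, \eqref{same} and \eqref{factor} prove i). They also prove the first claim in ii), with $X_2=2\ln|Q_t/Q_s|$.

Finally, let $t_f-t_B\to\infty$. On any fixed interval $[\eta_B,\eta_B+n]$, the background tends to the massless LQC solution. There $U_s\to0$, and $a''/a$ is eventually bounded by a constant independent of $n$. By Eq.~\eqref{flux}, each backward unit step for $g_+$ is a M\"obius map of the upper half-plane into a fixed compact subset. It therefore contracts hyperbolic distances by a fixed factor. The scalar and tensor values of $g_+(\eta_B)$ thus differ by $O(e^{-cn})+o(1)$, and $Q_t/Q_s\to1$ whenever $\im z>0$. So $X_2$ is bounded in $L^2(d\omega)$ and all its Poisson integrals tend to zero. It then tends weakly to zero, which completes the proof of ii).

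\subsection{Comparison with LQC}

In LQC, a vacuum imposed a fixed time before the bounce gives a bounded $\int|q|d\eta$, and hence a bounded $\alpha$, however large the volume. In the emergent model the modes cross a number of oscillations of order $\sqrt{\sigma_0}$, and Eq.~\eqref{law} shows that their effects accumulate. Increasing the volume brings the two backgrounds together near the last bounce, but it drives their spectra exponentially apart.

This law is consistent with the growth of the enhancement observed in Ref.~\cite{oa}. That work also found agreement with LQC above a wavenumber close to the LQC scale. By part iii), such agreement is limited to small universes, since the amplification eventually affects every fixed interval of wavenumbers. The behavior of the tensor-to-scalar ratio does persist. By part ii), the exponentially large factor $|\alpha|^2$ cancels. What remains of $\ln(r/r^{(0)})$, up to a term vanishing in measure, is a fluctuation whose average over every bin tends to zero.

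\section{Discussion}\label{sec:disc}

We have determined the past of the large, kinetically dominated bounces of this model, except in the critical window $\zeta\to1$. Equation \eqref{fried} explains the threshold. Just before the last bounce, the average over graphs acts as dust with a fixed negative energy. Followed backward in time, a massless field loses energy until this dust halts the growth of the volume. The energy of a massive field has instead a minimum, close to $M\sigma_B\ln\sigma_B$. If this exceeds $\pi^2/18$, there is no turning point. For the values used in Ref.~\cite{oa}, $\gamma\lambda\simeq0.54$ and $m\simeq1.28\times10^{-6}$ in Planck units, $\zeta=1$ corresponds to $\sigma_B\sim10^5$. The spectra of that work were computed for initial volumes $v/\lambda^3\simeq11$ and $29$, far below this value.

Below the threshold, the spectra themselves restrict the volume. The graviton occupation number at the last bounce satisfies $1+n_\kappa=|\alpha|^2[1+O(q_0/\kappa)]$. Indeed, the Minkowski data differ from those of Step 1 by $O(q_0/\kappa)$, and for real $\kappa$ the transfer matrix has norm at most $2|\alpha|$. In the continuum approximation to the mode sum, the energy density of these gravitons is proportional to $\int\kappa^3n_\kappa\,d\kappa$. By Eqs.~\eqref{L1} and \eqref{sum}, it exceeds $\rho_c\,e^{c\sqrt{\sigma_0}}$ at large volume. Thus, away from $\zeta=1$, a sufficiently large universe either has no emergent past or violates the test field approximation before its last bounce. In the second case Eq.~\eqref{law} describes the linear theory, and backreaction must be included before comparing with observations.

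Our statements are asymptotic, and we have not bounded their errors at the small volumes of the existing simulations. The convergence in Eq.~\eqref{law} does not control individual wavenumbers of the torus. For $m>0$ we have proved that the static phase lasts a doubly exponential time, but not that it is eternal. Finally, we have taken as given both the continuum form of the average over graphs and the mode equations postulated in Ref.~\cite{oa}. Their derivation from the full theory remains open.

\appendix

\section{The Hamiltonian at large volume}\label{app:F}

Let $x=\sqrt\sigma(\nu-1)$ and $\Theta=\theta\nu^{-1/3}$, and let $\langle\cdot\rangle$ denote the Gaussian integral in Eq.~\eqref{F}. Then
\[
F=\langle\nu^{2/3}\sin^2\Theta\rangle,\qquad F_\theta=\langle\nu^{1/3}\sin2\Theta\rangle,\qquad F_{\theta\theta}=2\langle\cos2\Theta\rangle .
\]
The operator $\sigma\partial_\sigma$ inserts a factor $\frac12-x^2$ and adds a term from the lower limit. We split each integral into a core and a tail, with a smooth cutoff equal to $1$ for $|\nu-1|\le\frac14$ and to $0$ for $|\nu-1|\ge\frac12$. The tail and the lower limit contribute $O(e^{-c\sigma}\min(1,\theta^2))$ to $F$ and $\sigma F_\sigma$. They contribute $O(e^{-c\sigma}\min(1,\theta))$ to $F_\theta$ and $\sigma F_{\theta\sigma}$. These terms are negligible in Eq.~\eqref{est}, since $\bar F\ge c\min(1,\theta^2)/\sigma$.

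Suppose first that $s\le S$, with $S$ fixed. In the core, $\Theta=\theta-\sqrt s\,x+O(x^2\sqrt{s/\sigma})$ and $\nu^{1/3}=1+O(|x|/\sqrt\sigma)$. Also $|\sin(\theta-\sqrt s\,x)|\le C(1+|x|)\sqrt{\bar F}$. Hence
\[
\nu^{1/3}\sin\Theta=\sin(\theta-\sqrt s\,x)+O\Big((1+x^2)\sqrt{\bar F/\sigma}\Big),
\]
and $\cos\Theta=\cos(\theta-\sqrt s\,x)$ with the same error. We now use
\[
\int\frac{dx}{\sqrt\pi}\,e^{-x^2+2i\sqrt s\,x}=e^{-s},\qquad
\int\frac{dx}{\sqrt\pi}\,\big(\tfrac12-x^2\big)e^{-x^2+2i\sqrt s\,x}=se^{-s}.
\]
This gives Eq.~\eqref{est} for $s\le S$, as well as $\sigma F_{\theta\sigma}=O(\sqrt F)$ and $F_{\theta\theta}=2e^{-s}\cos2\theta+o(1)$. For $s\ge1$ the bounds on the second derivatives are immediate, because $\bar F\asymp1$.

For $s\ge1$, write $\sin^2\Theta=\frac12-\frac12\cos2\Theta$ and define $F_\infty=\frac12\langle\nu^{2/3}\rangle$. Taylor expansion of $\nu^{2/3}$ gives the stated form of $F_\infty$, and $\sigma\,dF_\infty/d\sigma=\frac1{36\sigma}+O(\sigma^{-2})$. The remaining integrals contain $e^{\pm2i\Theta}$. In the core, $d\Theta/dx=-\sqrt s\,\nu^{-4/3}$, where $\nu^{-4/3}$ is bounded away from zero and has bounded $x$ derivatives. Six integrations by parts then give $O(s^{-3})$. In the tail, one integration by parts gives $O(e^{-c\sigma}/\theta)$. The term from the lower limit in $\sigma F_\sigma$ is $O(e^{-c\sigma})$. This proves Eq.~\eqref{far}. For $s\ge S$, the errors in Eq.~\eqref{est} are consequently $O(S^{-3})+o(1)$. Letting $S\to\infty$ proves uniformity in $\theta$.

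\section{Properties of the growth exponent}\label{app:L}

As $x\to\infty$, the periodic solution of Eq.~\eqref{ric} is $\xi_u=q/(2x)+o(1/x)$. Hence $x\,\ell(ix,u)\to\frac12\oint q^2d\eta$. By the Poisson formula and monotone convergence, the same limit equals $\frac2\pi\int_0^\infty\ell\,d\kappa$. We recover the standard trace identity for periodic Dirac systems,
\begin{equation}\label{trace}
\int_0^\infty\ell(\kappa,u)\,d\kappa=\frac\pi4\oint q^2\,d\eta .
\end{equation}

\emph{Sum rule.} On the frozen geometry, $q^2d\eta=\frac13|h\,da|$. By Eq.~\eqref{Y}, $h^2=e^{-2u^2/Y}-Z^2$, where $Z=1-Y^{-2}$. In one period, $Y$ covers twice the range where this expression is positive. Therefore
\begin{align}
\int_0^\infty\Lambda\,d\kappa&=\frac1{18}\int_0^\infty\frac{dY}{Y^{2/3}}\int_0^\infty du\,\big(e^{-2u^2/Y}-Z^2\big)_+^{1/2}\nonumber\\
&=\frac1{36}\int_0^\infty dx\int_{|Z|<e^{-x^2}}dZ\,(1-Z)^{-17/12}\big(e^{-2x^2}-Z^2\big)^{1/2},
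\end{align}
where $u=x\sqrt Y$. Only the even part of $(1-Z)^{-17/12}$ contributes, and its Taylor coefficients $(17/12)_{2n}/(2n)!$ are positive. We may thus integrate term by term, using
\[
\int_{-A}^AZ^{2n}\sqrt{A^2-Z^2}\,dZ=\frac{\pi\,(2n)!\,A^{2n+2}}{2\cdot4^n\,n!\,(n+1)!},\qquad
\int_0^\infty e^{-(2n+2)x^2}dx=\sqrt{\frac\pi{8(n+1)}} .
\]
The result is Eq.~\eqref{sum}.

\emph{Positivity.} We use the following facts about Hill's equation \cite{eastham}. For $\kappa>0$, $\ell$ is positive exactly in the gaps $(\kappa_n^-,\kappa_n^+)$, $n\ge1$, some of which may be empty. At $\kappa_n^\pm$ there is a periodic or antiperiodic solution with $n$ zeros per period. For even coefficients, the two end points are eigenvalues of two problems on the half period, with a Dirichlet or Neumann condition at each end.

These eigenvalues are simple, and hence analytic in $u$. So each gap is empty either for all $u$ or for at most countably many $u$.

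For a real solution, Eq.~\eqref{dirac} shows that the phase of $\mu+i(\mu'-q\mu)/\kappa$ decreases at a rate that differs from $\kappa$ by at most $|q|$. Hence $|\kappa_n^\pm T-n\pi|\le B$. For small $u$, Eq.~\eqref{Y} gives $Y\ge cu^{-2}$ when $|\theta|\le u^2$. Since $D\le\frac32Y^{-2}$, we obtain $T\ge cu^{-4/3}$. Thus, at fixed $n$,
\begin{equation}\label{gaps}
\kappa_n^\pm(u)=O\big(u^{4/3}\ln(1/u)\big)\qquad(u\to0).
\end{equation}

Suppose that $\Lambda$ has uncountably many positive zeros. Then uncountably many lie below some $\kappa_*$. At each of them $\ell(\kappa,u)=0$ for all $u$, by continuity. Choose $n_0$ such that $\kappa_n^-(1)>\kappa_*$ for all $n>n_0$. By Eq.~\eqref{gaps}, the midpoint of any such gap passes through each of these zeros as $u$ decreases from $1$ to $0$. When it does, the gap must be empty. The gap is then empty for uncountably many $u$, and so for all $u$. It follows that
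\[
\int_0^\infty\ell\,d\kappa\le\kappa_{n_0}^+(u)\,B(u)\to0\qquad(u\to0).
\]
But on $\pi/4\le\theta\le3\pi/4$ the function $Y$ converges smoothly to $1/(\sqrt2\sin\theta)$, so $\oint q^2d\eta\ge c$. This contradicts Eq.~\eqref{trace}, and completes the proof of Result~\ref{r2}.

\end{document}
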